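# The Topology of Commuting Linear Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to homeomorphism, the orbit foliations of generic linear holomorphic actions of $\mathbb C^m$ on $\mathbb C^n$, for every $m\ge 2$.

## Introduction

A linear vector field $\sum\lambda_jz_j\,\partial/\partial z_j$ on $\mathbb C^n$ defines the simplest singularity of a holomorphic foliation. Suppose that no two eigenvalues have a real ratio. If their convex hull misses the origin, the topological type of the foliation has no moduli, by a theorem of Guckenheimer [G]. If it contains the origin, the theorem of Camacho–Kuiper–Palis, Ladis and Ilyashenko [CKP, L, I] applies: two such foliations are homeomorphic exactly when, after renumbering, a real linear automorphism of $\mathbb C$ carries the numbers $1/\lambda_j$ to the numbers $1/\lambda'_j$. Chaperon [Ch1] extended this to nonlinear vector fields. Here we solve the same classification problem for $m\geq2$ commuting vector fields. The eigenvalues are then linear forms on $\mathbb C^m$, called *weights*.

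We show that, for an open dense set of weights, every topological equivalence can be replaced by one that raises each coordinate to a complex power of its modulus, up to permutations and conjugations (Theorem 5.1). Such *radial maps* can be analyzed completely. For an irreducible action they yield nothing beyond linear equivalence and complex conjugation, with one exception: when the kernels of the weights form a complexified real arrangement, the $GL(2,\mathbb R)$ of the classical theorem reappears (Theorem 6.1). Consequently, in codimension $n-m\ge2$, all $2m(n-m)$ real parameters of a generic action are topological invariants. This holds on both sides of the Poincaré–Siegel dichotomy, and it extends to generic nonlinear actions (Corollary 6.5).

The proof rests on a convex polyhedron whose facet normals are the real parts of the weights. In general it is not rational. It provides a torus in $\mathbb C^n$ that can be pushed along the orbits towards every coordinate axis, and on this torus winding numbers can be compared. Viewing a leaf as a convex region with one side along each axis is an idea of [CKP], and the winding argument is that of Schwartzman's asymptotic cycles [S].

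Actions of $\mathbb C^m$ with complex weights underlie the compact complex manifolds of [M]. Those with real weights underlie Delzant's construction [D] and Prato's extension of it to nonrational polytopes [P]. Our method covers real weights too, and shows that the normal vectors of the polytope are topological invariants of the action (Corollary 6.4).

Hyperbolic actions of higher rank groups go back to Camacho [Ca], and Kuiper [Ku] treated $\mathbb R^2$. Codimension one was studied by Camacho–Lins Neto [CL] and Klares [Kl], and we claim no novelty there. Eckl and Lönne [EL] consider nongeneric vector fields. Arroyo, Cabrera, Seade and Verjovsky [ACSV] have recently studied the orbit structure of linear actions of higher rank. We know of no earlier classification in which both the dimension and the codimension of the leaves exceed one. Our own classification does not include nongeneric weights that are not real, nor positively proportional weights.

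Sections 1 and 2 introduce the actions and their weights, and Section 3 describes the radial maps. Section 4 extracts linear invariants from a homeomorphism, and Section 5 builds a radial map out of them. Section 6 draws the consequences. The Appendix recalls the facts on circuits and on linearization that we use.

## 1. Diagonal Actions and Their Orbits

A *configuration* is an $n$-tuple $\lambda=(\lambda_1,\dots,\lambda_n)$ of complex linear forms spanning $(\mathbb C^m)^*$. It defines the action
$$t\cdot z=\big(e^{\lambda_1(t)}z_1,\dots,e^{\lambda_n(t)}z_n\big),\qquad t\in\mathbb C^m,\ z\in\mathbb C^n .$$
We put $\alpha_j=\operatorname{Re}\lambda_j$. The orbits depend only on the subspace $E=\lambda(\mathbb C^m)\subset\mathbb C^n$. For $S\subset\{1,\dots,n\}$, let $E_S$ be the projection of $E$ to $\mathbb C^S$.

Two configurations are *linearly equivalent* if their spaces $E$ agree after a permutation of the coordinates. We write $\bar\lambda$ for a configuration with space $\bar E$. Objects attached to a second configuration $\lambda'$ carry a prime.

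The support $\{j: z_j\neq0\}$ of a point is constant along its orbit. If $z$ lies in a polydisc $D$ centered at $0$, then $\{t: t\cdot z\in D\}$ is convex. Hence every orbit meets $D$ in a path connected set.

**Definition 1.1 (Topological equivalence).** A *topological equivalence* from $\lambda$ to $\lambda'$ is a homeomorphism $h:\mathcal U\to\mathcal U'$ between open neighborhoods of $0\in\mathbb C^n$, with $h(0)=0$, such that a path in $\mathcal U$ lies in an orbit of $\lambda$ if and only if its image lies in an orbit of $\lambda'$.

**Definition 1.2 (Separated configuration).** A configuration is *separated* if no weight is zero and no weight is a positive multiple of another.

**Lemma 1.3.** Let $\gamma$ be a path in an orbit, and let $S$ be contained in the support of $\gamma(0)$. For $j\in S$ write $\gamma_j(s)=e^{w_j(s)}\gamma_j(0)$, with $w_j$ continuous and $w_j(0)=0$. Then $w(s)\in E_S$ for all $s$.

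**Proof.** We have $w(s)\in E_S+2\pi i\mathbb Z^S$. The image of $w$ in $\mathbb C^S/E_S$ is therefore a path with countably many values, so it is constant. ∎

We call $w(s)$ the *increment* of $\gamma$ on $S$.

We write $\zeta\preceq z$ when $\zeta$ lies in the closure of the orbit of $z$. An index $j$ in the support $S$ of $z$ is *extreme* for $z$ if there is a $t$ with $\alpha_j(t)=0$ and $\alpha_k(t)<0$ for all $k\in S\setminus\{j\}$.

**Lemma 1.4.** Let $\lambda$ be separated and let $z\neq0$ have support $S$.

(a) If $j$ is extreme for $z$, the closure of the orbit of $z$ contains the $j$-th axis.

(b) If $0\preceq z$, every $\alpha_k$ with $k\in S$ is a nonnegative combination of the $\alpha_j$ with $j$ extreme. In particular there is an extreme index.

**Proof.** (a) As $s\to+\infty$, the points $st\cdot z$ accumulate at a nonzero point of the axis. The punctured axis is a single orbit.

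(b) Some point of the orbit has all its coordinates in $S$ smaller in modulus than those of $z$. So there is a $t$ with $\alpha_k(t)<0$ for all $k\in S$, and these $\alpha_k$ generate a pointed polyhedral cone. This cone is generated by its extreme rays. Each extreme ray is cut out by a supporting hyperplane and, since $\lambda$ is separated, contains exactly one $\alpha_j$. ∎

## 2. Configurations of Weights

The $\lambda_j$ and the $\alpha_j$ satisfy the same linear relations with real coefficients, because $\lambda_j(t)=\alpha_j(t)-i\alpha_j(it)$. We say that $S$ is *$\mathbb R$-independent* or *$\mathbb C$-independent* if the weights indexed by $S$ are, and we write $\operatorname{rk}_{\mathbb R}S$ and $\operatorname{rk}_{\mathbb C}S$ for the two ranks. Bases and circuits are always taken over $\mathbb C$; see the Appendix. If the support of $z$ is $\mathbb R$-independent, each of its indices is extreme.

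The invariants we are after are the real vector spaces
$$K_S=E_S\cap i\mathbb R^S .$$
They describe the directions in which an orbit with support $S$ turns while all moduli $|z_j|$ stay fixed. Notice that
$$\dim K_S=2\operatorname{rk}_{\mathbb C}S-\operatorname{rk}_{\mathbb R}S,\qquad\quad K_S=i\mathbb R^S\iff S\text{ is }\mathbb C\text{-independent}.\tag{1}$$

**Definition 2.1 (Hyperbolic configuration).** A configuration is *hyperbolic* if there is a basis $B$ such that $B\cup\{x,y\}$ is $\mathbb R$-independent for all indices $x,y$.

A hyperbolic configuration is separated. For $m\ge2$ we have $m+2\le 2m$, so the hyperbolic configurations form an open dense set. For $m=1$ they exist only if $n\le2$.

**Definition 2.2 (Real configuration).** A configuration is *real* if $E=F\otimes\mathbb C$ for a subspace $F\subset\mathbb R^n$. Equivalently, the weights have real coefficients in suitable coordinates on $\mathbb C^m$.

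**Definition 2.3 (Irreducible configuration).** A configuration with $n\geq2$ is *irreducible* if any two indices are joined by a chain of circuits in which consecutive circuits intersect.

Every action is a product of irreducible actions and of actions on $\mathbb C^1$.

## 3. Radial Maps

**Definition 3.1 (Radial map).** A *radial map* is a map $\ell(w)=(\ell_1(w_1),\dots,\ell_n(w_n))$ of $\mathbb C^n$, where each $\ell_j:\mathbb C\to\mathbb C$ is real linear, $\ell_j(i)=\pm i$ and $\operatorname{Re}\ell_j(1)>0$.

The rule $e^{w}\mapsto e^{\ell_j(w)}$, $0\mapsto0$ defines a homeomorphism of $\mathbb C$. It has the form $z\mapsto z|z|^{c}$ or $z\mapsto\bar z|z|^{c}$, with $\operatorname{Re}c>-1$. Together these give a homeomorphism $R$ of $\mathbb C^n$ with $R(e^wz)=e^{\ell(w)}R(z)$. Thus, *if $\ell(E)=E'$, then $R$ is a topological equivalence from $\lambda$ to $\lambda'$.*

The image of a complex subspace under a radial map is seldom a complex subspace. The next proposition says when it is. Products of vectors are taken coordinatewise.

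**Proposition 3.2.** Let $\lambda$ be irreducible. There is a radial map with $\ell(E)=E'$ if and only if one of the following holds:

(i) $E'=E$ or $E'=\bar E$;

(ii) there are a subspace $F\subset\mathbb R^n$, a vector $u\in(\mathbb C^*)^n$ and a real linear automorphism $g$ of $\mathbb C$ such that $uE=F\otimes\mathbb C=u'E'$, where $u'_j=g(u_j)$.

**Proof.** In case (i) take the identity or conjugation. In case (ii) let $\eta$ be the sign of $\det g$, and put
$$G(w)=\eta\, i\,g(-iw),\qquad \ell_j(w)=G(u_jw)/g(u_j).$$
Then $\ell_j(i)=\eta i$ and $\det\ell_j$ has sign $\eta$, so $\operatorname{Re}\ell_j(1)>0$. Applying $G$ to every coordinate preserves $F\otimes\mathbb C$. Hence $\ell(E)=E'$.

Conversely, let $\ell(E)=E'$ and write $\ell(w)=pw+q\bar w$ with $p,q\in\mathbb C^n$. For $w\in E$, both $\ell(w)$ and $-i\ell(iw)=pw-q\bar w$ lie in $E'$. Therefore
$$pE\subset E',\qquad q\bar E\subset E'.$$
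Since $\ell$ maps each $E_S$ onto $E'_S$, the two configurations have the same circuits. Let $\sum a_jw_j=0$ and $\sum a'_jw_j=0$ be the equations of $E_C$ and $E'_C$ for a circuit $C$. The two inclusions give constants $\kappa,\kappa'$ with
$$a'_jp_j=\kappa a_j,\qquad a'_jq_j=\kappa'\bar a_j\qquad(j\in C).$$
By irreducibility there are three possibilities: $q=0$; or $p=0$; or no $p_j,q_j$ vanishes and $\nu=|q_j/p_j|$ is independent of $j$. In the first two cases Definition 3.1 forces $\ell$ to be the identity or conjugation.

In the third case $pE=E'=q\bar E$. Choose $u_j\neq0$ with $q_j/p_j=\nu\,\bar u_j/u_j$. Then $uE=\overline{uE}$, so $uE=F\otimes\mathbb C$ for a real subspace $F$. Also $u'E'=F\otimes\mathbb C$ for $u'=u/p$. Write $\ell_j(i)=\varepsilon_ji$. Then $p_j-q_j=\varepsilon_j$, and so
$$u'_j=\varepsilon_j(u_j-\nu\bar u_j).$$
Now $\varepsilon_j$ is the sign of $\det\ell_j=|p_j|^2(1-\nu^2)\ne0$, which does not depend on $j$. This gives (ii). ∎

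## 4. The Invariant Tori

Throughout this section $\lambda$ is separated, $\lambda'$ is any configuration, and $h=(h_1,\dots,h_n)$ is a topological equivalence from $\lambda$ to $\lambda'$.

Choose polydiscs $D_0\subset\mathcal U$ and $D'_0\subset\mathcal U'$ centered at $0$, and put $\mathcal U_0=D_0\cap h^{-1}(D_0')$. Since orbits meet these polydiscs in path connected sets,
$$\zeta\preceq z\iff h(\zeta)\preceq h(z)\qquad(z,\zeta\in\mathcal U_0).\tag{2}$$
Fix a polydisc $D=\{z:|z_j|<\rho\text{ for all }j\}$ whose closure lies in $\mathcal U_0$.

**Lemma 4.1.** The configuration $\lambda'$ is separated. After renumbering its weights, $h$ maps the intersection of $D$ with the $j$-th axis into the $j$-th axis, for every $j$.

**Proof.** Call a point $z\in\mathcal U_0\setminus\{0\}$ *minimal* if $0\preceq z$ and if $z\preceq\zeta$ for every $\zeta\in\mathcal U_0\setminus\{0\}$ with $\zeta\preceq z$. Make the same definition for $\lambda'$ in $h(\mathcal U_0)$. By (2), $h$ matches the minimal points. By Lemma 1.4, the minimal points of a separated configuration are exactly the nonzero points of the axes.

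No $\lambda'_j$ vanishes. Indeed, every nonzero point of $\mathcal U$ lies on a nonconstant path in its orbit, so its image is not a fixed point.

Suppose that $\lambda'_k=c\lambda'_j$ with $c>0$ and $k\neq j$. On an orbit with support $\{j,k\}$ the ratio $|z_k|/|z_j|^c$ is constant, so the nonzero points of its closure have the same support. Among points with this support the relation $\preceq$ is symmetric, because the orbits are cosets in the group $(\mathbb C^*)^2$. All small points with support $\{j,k\}$ are thus minimal. Then $h^{-1}$ embeds an open subset of $\mathbb R^4$ in a finite union of real planes, which is impossible. So $\lambda'$ is separated.

It follows that $h$ maps each punctured coordinate disc of $D$ into a punctured axis. Two nonzero points of the axes are related by $\preceq$ exactly when they lie on the same axis. By (2), different discs go to different axes. ∎

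From now on we use this numbering. On the $j$-th coordinate disc, $h_j$ is an embedding into $\mathbb C$ that fixes $0$. It therefore has a local degree $\varepsilon_j=\pm1$. We put $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$, and we notice that $h^{-1}$ gives the same signs.

The homeomorphism need not preserve the coordinate hyperplanes, so we must locate regions where $h_j$ does not vanish. Choose $0<\delta<\rho$ so small that $h_j\neq0$ on the tube
$$N_j=\{z:\ \rho/3<|z_j|<2\rho/3,\ \ |z_k|<\delta\text{ for }k\ne j\}$$
for every $j$. Let $\Omega_j$ be the set of points of $D$ whose orbit meets $N_j$. By Lemma 1.4(a),
$$z\in D,\ \ j\text{ extreme for }z\ \Longrightarrow\ z\in\Omega_j.\tag{3}$$
Let $T=(S^1)^n$ act coordinatewise. It preserves $D$, $N_j$ and $\Omega_j$.

**Lemma 4.2.** The function $f_j=h_j\,z_j^{-\varepsilon_j}$ is defined and nowhere zero on $\Omega_j$. For every $z\in\Omega_j$, it has a continuous logarithm on the torus $Tz$.

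**Proof.** Let $t\cdot z\in N_j$. The path $st\cdot z$, $0\le s\le1$, stays in $D$, so $h(z)$ and $h(t\cdot z)$ lie in one orbit. Hence $z_j\ne0$ and $h_j(z)\neq0$.

The tube $N_j$ deformation retracts onto a circle in the $j$-th axis, and $f_j$ has degree zero on this circle. So $f_j:N_j\to\mathbb C^*$ is null-homotopic. The maps $\zeta\mapsto st\cdot\zeta$ move $Tz$ into $N_j$ inside $\Omega_j$. Thus $f_j$ is null-homotopic on $Tz$ too. ∎

**Lemma 4.3.** For every nonempty $S$ there is a point with support $S$ that lies in $\Omega_j$ for all $j\in S$.

**Proof.** Fix a Euclidean norm on $\mathbb C^m$ and consider the polyhedron
$$\Pi=\{t:\ \alpha_j(t)\le\|\alpha_j\|\ \text{ for all } j\in S\},$$
which is circumscribed about the unit sphere. Let $t_j$ be the unit vector with $\alpha_j(t_j)=\|\alpha_j\|$. Since $\lambda$ is separated, $\alpha_k(t_j)<\|\alpha_k\|$ for $k\ne j$. In other words, $t_j$ lies in the relative interior of the $j$-th facet of $\Pi$.

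For $r>0$ define $z\in D$ by $z_j=\frac\rho2e^{-r\|\alpha_j\|}$ for $j\in S$, and $z_j=0$ otherwise. The $j$-th coordinate of $rt_j\cdot z$ has modulus $\rho/2$, while its other coordinates tend to $0$ as $r\to\infty$. For large $r$ we get $rt_j\cdot z\in N_j$ for all $j\in S$. ∎

**Remark 4.4.** Suppose that the ray $st\cdot z$, $s\geq0$, stays in a compact subset of $\Omega_j$ on which $f_j$ has a continuous logarithm. Since $h_j=z_j^{\varepsilon_j}f_j$, the $j$-th component of the increment of the path $h(st\cdot z)$ is
$$w'_j(s)=\varepsilon_j\,s\,\lambda_j(t)+O(1).$$

**Theorem 4.5.** For every $S$ we have $K'_S=\varepsilon K_S$. The configurations $\lambda$ and $\lambda'$ have the same real ranks, complex ranks, bases and circuits.

**Proof.** Let $w=(\lambda_j(t))_{j\in S}\in K_S$, and take $z$ as in Lemma 4.3. The ray $st\cdot z$ stays in $Tz$. By Lemma 1.3, the increment $w'(s)$ of its image on $S$ lies in $E'_S$. By Lemma 4.2 and Remark 4.4,
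$$w'(s)=s\,\varepsilon w+O(1).$$
Dividing by $s$ and letting $s\to\infty$ gives $\varepsilon w\in E'_S$. So $\varepsilon K_S\subset K'_S$, and the same argument for $h^{-1}$ gives equality.

By (1), the $\mathbb C$-independent sets agree, hence so do the complex ranks. By (1) again, so do the real ranks. ∎

## 5. Every Equivalence Can Be Replaced by a Radial Map

We now prove our main result.

**Theorem 5.1.** Let $\lambda$ be hyperbolic, or real and separated, and let $\lambda'$ be any configuration. Then $\lambda$ and $\lambda'$ are topologically equivalent if and only if, after renumbering, $E'=\ell(E)$ for some radial map $\ell$. In the real case one can take $\ell$ to be the identity.

Theorem 4.5 controls the angular directions. The proof also needs three lemmas on the moduli $|h_j|$, for which we keep the notation of Section 4.

**Lemma 5.2.** Suppose that $k\notin J$ and that $J\cup\{k\}$ is $\mathbb R$-independent. Then $h_k(z)=0$ for every $z\in D$ with support $J$.

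**Proof.** We may assume $J\neq\emptyset$. Then $0\preceq z$, and so $0\preceq h(z)$.

Let $j$ be extreme for $h(z)$, and let $\zeta\in D$ be a nonzero point of the $j$-th axis. By Lemma 1.4(a), $h(\zeta)\preceq h(z)$. By (2), $\zeta\preceq z$, and therefore $j\in J$.

If $h_k(z)\neq0$, Lemma 1.4(b) now places $\alpha'_k$ in the span of the $\alpha'_j$, $j\in J$. But $J\cup\{k\}$ is $\mathbb R$-independent for $\lambda'$, by Theorem 4.5. ∎

**Lemma 5.3.** Let $S$ be an $\mathbb R$-independent union of circuits. There is a unique radial map $\ell^S$ of $\mathbb C^S$ with $\ell^S_j(i)=\varepsilon_ji$ for all $j\in S$ and $\ell^S(E_S)=E'_S$.

**Proof.** Fix $j\in S$ and put $J=S\setminus\{j\}$. By $\mathbb R$-independence there is a vector $v=(\lambda_k(t))_{k\in S}\in E_S$ with
$$\operatorname{Re}v_j=-1,\qquad \operatorname{Re}v_k=0\quad(k\in J).$$
Its projection $v_J$ lies in $K_J$, so $\varepsilon v_J\in E'_J$ by Theorem 4.5. The projection $E'_S\to E'_J$ is an isomorphism, because $j$ belongs to a circuit contained in $S$. Let $v'\in E'_S$ be the vector that projects to $\varepsilon v_J$.

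We claim that $\operatorname{Re}v'_j<0$. Take $z\in D$ with support $S$. The ray $st\cdot z$ stays in the compact set
$$Z=\{\zeta\in\mathbb C^S:\ |\zeta_k|=|z_k|\text{ for }k\in J,\ \ |\zeta_j|\le|z_j|\}\subset D .$$
By (3), $z\in\Omega_j$ and $Z\subset\Omega_k$ for all $k\in J$. The set $Z$ deformation retracts onto the torus $Z_0=Z\cap\{\zeta_j=0\}$. By Lemma 4.2, each $f_k$ with $k\in J$ has a continuous logarithm on $Z_0$, hence on $Z$.

Let $w'(s)\in E'_S$ be the increment of $h(st\cdot z)$ on $S$. Remark 4.4 gives $w'(s)_J=s\,\varepsilon v_J+O(1)$. Since $E'_S\to E'_J$ is an isomorphism, it follows that
$$w'(s)=s\,v'+O(1).$$
On the other hand, the ray approaches $Z_0$, where $h_j$ vanishes by Lemma 5.2. Hence $\operatorname{Re}w'_j(s)\to-\infty$, which proves the claim.

Define the real linear map $\ell^S_j$ by $\ell^S_j(i)=\varepsilon_ji$ and $\ell_j^S(v_j)=v'_j$. The claim gives $\operatorname{Re}\ell^S_j(1)>0$. Doing this for each $j\in S$, we obtain a radial map $\ell^S$.

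This map sends each of the chosen vectors $v$ to the corresponding $v'$, and it acts as $\varepsilon$ on $K_S$. The vectors $v$ and the space $K_S$ together span $E_S$ over $\mathbb R$. Hence $\ell^S(E_S)\subset E'_S$, and equality holds because the dimensions agree.

Finally, any map with the stated properties sends $v$ to a vector of $E'_S$ that projects to $\varepsilon v_J$, that is, to $v'$. This determines its $j$-th component. ∎

**Lemma 5.4.** Let $C$ be a circuit whose relations $\sum_Ca_l\lambda_l=0$ and $\sum_Ca'_l\lambda'_l=0$ have real coefficients. For $j,k\in C$, we have $a_ja_k<0$ if and only if $a'_ja'_k<0$.

**Proof.** By symmetry, it is enough to treat the case $a_ja_k<0$. Put $J=C\setminus\{j,k\}$. Since $J\cup\{j\}$ is independent, there is a $t$ with $\alpha_j(t)=-1$ and $\alpha_l(t)=0$ for $l\in J$. Then $\alpha_k(t)=a_j/a_k<0$.

Take $z$ with support $C$ as in Lemma 4.3. The ray $st\cdot z$ stays in $D$ and approaches a torus in $D$ whose points have support $J$. On this torus $h_l\neq0$ for $l\in J$, by (3) and Lemma 4.2. Also $h_j=h_k=0$ there, by Lemma 5.2.

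Let $w'(s)\in E'_C$ be the increment of $h(st\cdot z)$ on $C$. Then $\operatorname{Re}w'_l(s)$ is bounded for $l\in J$, while $\operatorname{Re}w'_j(s)$ and $\operatorname{Re}w'_k(s)$ tend to $-\infty$. Since $\sum_Ca'_l\operatorname{Re}w'_l(s)=0$, we must have $a'_ja'_k<0$. ∎

**Proof of Theorem 5.1.** We saw in Section 3 that radial maps give topological equivalences. Conversely, let $h$ be a topological equivalence, and renumber as in Lemma 4.1. The first two steps treat the hyperbolic case, and the last two treat the real case.

*Step 1.* Let $B$ be a basis as in Definition 2.1. For $x\notin B$, let $C_x\subset B\cup\{x\}$ be the fundamental circuit. For any $x,y\notin B$, the set $S=C_x\cup C_y$ is an $\mathbb R$-independent union of circuits, so Lemma 5.3 applies to it.

The restriction of $\ell^S$ to the coordinates in $C_x$ maps $E_{C_x}$ onto $E'_{C_x}$. By uniqueness, it equals $\ell^{C_x}$. The same holds for $C_y$. Thus $\ell^{C_x}$ and $\ell^{C_y}$ agree on the coordinates in $C_x\cap C_y$.

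*Step 2.* We can therefore define a radial map $\ell$ of $\mathbb C^n$ by $\ell_j=\ell_j^{C_x}$ whenever $j\in C_x$, and $\ell_j=\mathrm{id}$ for the remaining indices. By Theorem 4.5, $B$ is also a basis for $\lambda'$, with the same fundamental circuits. Applying formula (4) of the Appendix to both configurations gives $\ell(E)=E'$.

*Step 3.* Now let $E=F\otimes\mathbb C$ with $F\subset\mathbb R^n$. For the full index set we have $K=iF$. By Theorem 4.5, $E'$ contains $\varepsilon\, iF$ and has the same dimension as $E$. Hence $E'=\varepsilon E$.

*Step 4.* Let $C$ be a circuit, with real relation $\sum_C a_j\lambda_j=0$. By Step 3, the relation for $\lambda'$ is $\sum_C\varepsilon_ja_j\lambda'_j=0$. Lemma 5.4 shows that $\varepsilon_j=\varepsilon_k$ for all $j,k\in C$. So $E'_C=E_C$ for every circuit, and (4) gives $E'=E$. ∎

## 6. Topological Rigidity

Combining Theorem 5.1 with Proposition 3.2 gives the classification in explicit form. For a reducible hyperbolic action, it applies to each irreducible factor separately.

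**Theorem 6.1.** Let $\lambda$ be hyperbolic and irreducible. A configuration $\lambda'$ is topologically equivalent to $\lambda$ if and only if one of the following holds:

(i) $\lambda'$ is linearly equivalent to $\lambda$ or to $\bar\lambda$;

(ii) after renumbering and linear changes of the parameter $t$,
$$\lambda_j=\frac{r_j}{u_j},\qquad\lambda'_j=\frac{r_j}{g(u_j)}\qquad(j=1,\dots,n),$$
where the forms $r_j$ have real coefficients, $u_j\in\mathbb C^*$, and $g\in GL(2,\mathbb R)$ acts on $\mathbb C=\mathbb R^2$.

For $m=1$ and $r_j=1$, the rule in (ii) is the one found in [CKP, L, I]. For $n=m+1$, it says that the coefficients of the relation among the weights are classified modulo $GL(2,\mathbb R)$. In higher codimension, case (ii) is exceptional.

**Corollary 6.2.** Let $m\ge2$ and $n\ge m+2$. For $\lambda$ in an open dense set of configurations, every configuration topologically equivalent to $\lambda$ is linearly equivalent to $\lambda$ or to $\bar\lambda$.

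**Proof.** Require that $\lambda$ be hyperbolic and that any $m$ of its weights form a basis. Then $\lambda$ is irreducible. The restrictions of $\lambda_{m-1},\dots,\lambda_{m+2}$ to the plane $\lambda_1=\dots=\lambda_{m-2}=0$ define four distinct points of a projective line. Require also that their cross-ratio not be real.

These conditions define an open dense set. Rescaling the weights does not change the cross-ratio, so case (ii) of Theorem 6.1 cannot occur. ∎

**Remark 6.3.** Both behaviors appear in the family
$$\lambda=\big(t_1,\ t_2,\ \tau(t_1+t_2),\ \tau(t_1+\kappa t_2)\big)$$
of actions of $\mathbb C^2$ on $\mathbb C^4$. We take $\tau\notin\mathbb R$ and $\tau(1-\kappa)\notin\mathbb R$, so that $\lambda$ is hyperbolic and irreducible. If $\kappa$ is real, the topological type does not depend on $\tau$. If $\kappa$ is not real, only finitely many pairs $(\tau',\kappa')$ give the same topological type as $(\tau,\kappa)$.

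Next, let $X_1,\dots,X_n\in\mathbb R^d$ be inward normal vectors of the facets of a convex polytope, rational or not. Let $F\subset\mathbb R^n$ be the space of linear relations among them. The action with $E=F\otimes\mathbb C$ is the complexification of the one by which $\mathbb C^n$ is reduced in [D, P].

**Corollary 6.4.** Suppose that any $n-2$ of the vectors $X_j$ span $\mathbb R^d$, as happens for every polygon with at least five edges. Then the topological type of this action determines the vectors $X_j$, up to renumbering and a linear automorphism of $\mathbb R^d$.

**Proof.** A linear relation among at most two weights would come from a nonzero linear form on $\mathbb R^d$ vanishing on at least $n-2$ of the $X_j$. So the configuration is real and separated. By Theorem 5.1, its topological type determines $F$ up to a permutation. The $X_j$ are the images of the standard basis in $\mathbb R^n/F\cong\mathbb R^d$. ∎

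Finally, consider germs at $0\in\mathbb C^n$ of $m\ge2$ commuting holomorphic vector fields that vanish at $0$ and whose linear parts are given by a configuration $\lambda$. We call such a system *generic* if:

- any $\min(n,2m)$ of the $\alpha_j$ are linearly independent;
- $\lambda_j\ne\sum_kp_k\lambda_k$ for all $j$ and all nonnegative integers $p_k$ with $\sum p_k\geq2$.

These conditions hold for almost every $\lambda$, and they imply that $\lambda$ is hyperbolic.

**Corollary 6.5.** Two generic systems have homeomorphic foliations near $0$ if and only if their linear parts are related by a radial map, after renumbering. In particular, Theorem 6.1 and Corollary 6.2 hold for generic nonlinear systems, with the conclusions applied to their linear parts.

**Proof.** The second condition allows us to choose a linear combination of the vector fields that has no resonances. By Poincaré's theorem, a formal change of coordinates makes it linear and diagonal. The other fields commute with it, so they become linear as well.

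By the first condition, the underlying germ of $\mathbb R^{2m}$-action is weakly hyperbolic. Theorem A.1 then shows that it is smoothly conjugate to its linear part. Now apply Theorem 5.1. ∎

## Appendix

**Circuits.** A *basis* is a set $B$ of indices whose weights form a basis of $(\mathbb C^m)^*$. A *circuit* is a minimal $\mathbb C$-dependent set $C$. It carries a relation $\sum_{j\in C}a_j\lambda_j=0$, unique up to a scalar, in which all $a_j\ne0$. The space $E_C$ is the hyperplane $\sum a_jw_j=0$.

For $x\notin B$, the set $B\cup\{x\}$ contains exactly one circuit $C_x$, called the *fundamental circuit*. Its relation expresses $\lambda_x$ in the basis $B$. Consequently
$$E=\{w\in\mathbb C^n:\ w_{C_x}\in E_{C_x}\text{ for all }x\notin B\}.\tag{4}$$

**Linearization.** A germ of smooth $\mathbb R^k$-action at a fixed point is *weakly hyperbolic* if the origin does not lie in the convex hull of any $k$ or fewer of the real parts of its weights. The following result is used only in Corollary 6.5.

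**Theorem A.1 (Chaperon [Ch2]).** Two weakly hyperbolic germs of smooth $\mathbb R^k$-actions are smoothly conjugate if and only if they are formally conjugate.
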